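# Stochastic integration with respect to cylindrical Lévy processes in UMD spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bodó and Riedle proved that a predictable Hilbert–Schmidt-valued process is integrable with respect to a cylindrical Lévy process on a Hilbert space if and only if almost all its paths are. We prove this for arbitrary operator-valued integrands, arbitrary cylindrical Lévy processes on Banach spaces, and integrals with values in any separable UMD space. We also show that the UMD property is necessary. The criterion is expressed through the characteristics and comes with a two-sided estimate that needs neither moments nor symmetry. Both follow from a theorem on general semimartingales.

## 1. Introduction

Kwapień and Woyczyński [KW] described the integrands of a real process with independent increments by a *pathwise principle*: a predictable process is integrable if and only if almost all its paths are integrable as deterministic functions. Nowak [No] treated Hilbert-space-valued integrators.

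The best known result for general cylindrical Lévy processes is due to Bodó and Riedle [BR, Theorem 7.1]. Let $G,H$ be separable Hilbert spaces and $L$ a cylindrical Lévy process on $G$. A predictable process $\Psi$ with values in the Hilbert–Schmidt operators $G\to H$ is integrable if and only if
$$\int_0^T(k_L+l_L)(\Psi_t)\,dt<\infty\quad\text{a.s.},\tag{1.1}$$
where $k_L,l_L$ are functions of the characteristics of $L$. This is the integral used for evolution equations in [BCJR]. A parallel theory for Lévy bases is in [R2].

In UMD spaces, the integrands are known for cylindrical Brownian motion [Mc, NVW] and for a class of continuous cylindrical local martingales [VY]. For processes with jumps in Banach spaces, the known results are:

- a criterion for deterministic integrands [R1];
- sufficient conditions for random integrands under moment and $p$-summing hypotheses [KR];
- two-sided moment estimates for martingale integrators [D, Y];
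- tail comparisons for conditionally symmetric tangent processes [BY], where an application to symmetric stable integrators is announced.

We strengthen the theorem of [BR] in four ways, which to our knowledge are new.

1. **Spaces.** The space $G$ is any Banach space, and the target $E$ is any separable UMD space (Theorem B). The pathwise principle fails for every other separable target (Theorem D).
2. **Integrands.** There is no Hilbert–Schmidt or other radonifying hypothesis. This strictly enlarges the class of integrands even in Hilbert spaces.
3. **Estimates.** The equivalence of two modes of convergence in [BR, Corollary 7.3] becomes a two-sided inequality. In Hilbert spaces its constants are universal (Theorem C).
4. **Integrators.** The underlying criterion and inequality hold for arbitrary semimartingales, including those with jumps at predictable times (Theorem A).

The idea of comparing with a decoupled tangent process is taken from [KW, BR]. Our main external tool is Yaroslavtsev's $L^2$ comparison of tangent martingales [Y].

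## 2. Definitions and results

All spaces are real, time runs over $[0,T]$, and the filtration satisfies the usual conditions. Semimartingales start at $0$. We put $\inf\emptyset=\infty$ and $X_\infty=X_T$, and localising sequences are a.s. eventually at least $T$. We write $\overline X=\sup_t\|X_t\|$, and $V_t(A)$ is the total variation of $A$ on $[0,t]$. Convergence in measure refers to $\mathbb P\otimes dt$. The letter $c$ denotes constants depending only on $E$.

### 2.1 The integral

Let $E$ be a separable Banach space. Let $\mathcal S(E)$ be the space of $E$-valued semimartingales, that is, sums of a càdlàg local martingale and an adapted càdlàg process of finite variation. Put
$$K(X)=\inf\big\{\mathbb E\|M_T\|^2+\mathbb E\,V_T(A)^2+\mathbb P(X\ne M+A)\big\}.$$
The infimum runs over $L^2$-martingales $M$ and adapted càdlàg $A$ of finite variation, and $\{X\neq M+A\}$ is the event that the paths differ. We give $\mathcal S(E)$ the metric $K(X-Y)^{1/2}$ (see Lemma 1). For $E=\mathbb R$ it induces Émery's topology.

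Let $G$ be a Banach space. A *cylindrical Lévy process* on $G$ is a linear map $v\mapsto Lv$ from $G^*$ to real càdlàg processes with two properties: every $(Lv_1,\dots,Lv_k)$ is a Lévy process relative to the filtration, and each $v\mapsto L_tv$ is continuous in probability.

A $G^*$-valued process is *predictable* if it is a pointwise limit of finitely valued predictable processes. A *step process* is a finite sum of terms $1_{F\times(s,t]}v$ with $F\in\mathcal F_s$, and its integral is defined in the obvious way. A predictable $G^*$-valued $\psi$ is *integrable* if there are step processes $\psi_k\to\psi$ in measure whose integrals converge in $\mathcal S(\mathbb R)$. The limit $\psi\cdot L$ does not depend on the sequence (Lemma 5).

A process $\Psi$ with values in $\mathcal L(G,E)$ is *predictable* if $\Psi^*x^*$ is predictable for every $x^*\in E^*$.

**Definition.** A predictable $\Psi$ is *$L$-integrable* if every $\Psi^*x^*$ is integrable and there is $X\in\mathcal S(E)$ with
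$$\langle X,x^*\rangle=(\Psi^*x^*)\cdot L\qquad(x^*\in E^*).$$
We then write $X=\Psi\cdot L$.

This is the least one can ask of a semimartingale-valued integral that is compatible with the scalar one. Theorems B and C identify it with the definition by approximation used in [BR].

### 2.2 Characteristics

From now on, except in Theorem D(a), $E$ is a separable UMD space. We use the standard facts [HNVW] that UMD spaces are reflexive, have nontrivial type and finite cotype, and that the $L^2$ UMD constant does not increase under quotients and $\ell^2$-sums.

Fix a linearly independent sequence $(x_n^*)$ in the unit ball of $E^*$ with dense span. It is finite if $\dim E<\infty$. Let $\widehat E$ be the space of all real sequences with the same index set, and put
$$\|y\|_{(k)}=\sup\Big\{\Big|\sum_{n\le k}u_ny_n\Big|:\Big\|\sum_{n\le k}u_nx_n^*\Big\|\le1\Big\},\qquad \|y\|=\sup_k\|y\|_{(k)}\in[0,\infty].$$
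Then $|y_n|\le\|y\|$, and $E_k=(\mathbb R^k,\|\cdot\|_{(k)})$ is a quotient of $E$. By reflexivity, $x\mapsto(\langle x,x_n^*\rangle)_n$ identifies $E$ isometrically with the Borel set $\{\|y\|<\infty\}$. Let $h(y)=y1_{\{\|y\|\le1\}}$.

Let $C$ be a positive semidefinite matrix and $\eta$ a measure on $\widehat E\setminus\{0\}$ that integrates each $y_n^2\wedge1$. Let $\xi$ be the centred random sequence with
$$\mathbb Ee^{iu\cdot\xi}=\exp\Big(-\tfrac12u\cdot Cu+\int_{\|y\|\le1}(e^{iu\cdot y}-1-iu\cdot y)\,\eta(dy)\Big)\tag{2.1}$$
for finitely supported $u$. Put $\Theta(C,\eta)=\mathbb E\|\xi\|^2\in[0,\infty]$.

Now let $Z=(Z^n)$ be any sequence of real semimartingales. Let $C^{mn}=[Z^{m,c},Z^{n,c}]$. Let $\mu$ be the jump measure of $Z$ on $(0,T]\times(\widehat E\setminus\{0\})$, and $\nu$ its compensator [JS, II.1.8]. Put
$$\nu_t=\nu((0,t]\times\cdot),\qquad J_t=\nu_t(\|y\|>1).$$
Let $B^{0,n}$ be the first characteristic of $Z^n$ for the truncation $x1_{\{|x|\le1\}}$. Where $J_t<\infty$, define
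$$B^n_t=B_t^{0,n}-\int_{\|y\|>1}y_n1_{\{|y_n|\le1\}}\,\nu_t(dy),$$
$$\mathfrak m_t(Z)=J_t+\Theta(C_t,\nu_t)+V_t(B)^2.$$
Where $J_t=\infty$, put $\mathfrak m_t(Z)=\infty$. The variation is taken in the norm $\|\cdot\|$. We write $Z\in\mathcal S(E)$ if the $Z^n$ are the coordinates of an element of $\mathcal S(E)$.

**Theorem A.** *We have $Z\in\mathcal S(E)$ if and only if, almost surely, $\nu_T$ is carried by $E$ and $\mathfrak m_T(Z)<\infty$. In that case*
$$c^{-1}\,\mathbb E[1\wedge\mathfrak m_T(Z)]\le K(Z)\le c\,\mathbb E[1\wedge\mathfrak m_T(Z)].$$

The $Z^n$ may be scalar integrals against any integrator, such as a cylindrical semimartingale or a random measure. The theorem decides, path by path, whether they form an $E$-valued integral.

### 2.3 The main theorem

For $F\in\mathcal L(G,E)$, the sequence $(LF^*x_n^*)_n$ has $C_t=tQ_F$ and $\nu_t=t\lambda_F$. If $\lambda_F(\|y\|>1)<\infty$, it has $B_t=tb_F$ with $b_F\in\widehat E$. When the sequence is an $E$-valued Lévy process, $(b_F,Q_F,\lambda_F)$ is its usual triplet.

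For a path $\psi:[0,T]\to\mathcal L(G,E)$ put
$$Q[\psi]=\int_0^TQ_{\psi_t}\,dt,\qquad\lambda[\psi]=\int_0^T\lambda_{\psi_t}\,dt,$$
$$\mathfrak m(\psi)=\lambda[\psi](\|y\|>1)+\Theta(Q[\psi],\lambda[\psi])+\Big(\int_0^T\|b_{\psi_t}\|\,dt\Big)^2,$$
with $\mathfrak m(\psi)=\infty$ if a term is undefined. As usual, a *Lévy measure on $E$* is the jump measure in the Lévy–Khintchine formula of a Borel probability on $E$.

**Theorem B.** *Let $L$ be a cylindrical Lévy process on a Banach space $G$, let $E$ be a separable UMD space, and let $\Psi$ be a predictable $\mathcal L(G,E)$-valued process. The following are equivalent.*

(i) *$\Psi$ is $L$-integrable.*

(ii) *For almost every $\omega$, the deterministic function $\Psi(\omega,\cdot)$ is $L$-integrable.*

(iii) *Almost surely, $Q[\Psi]$ is the covariance of a Gaussian measure on $E$, $\lambda[\Psi]$ is a Lévy measure on $E$, and $\int_0^T\|b_{\Psi_t}\|\,dt<\infty$.*

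*If they hold, then, with $c$ depending only on $E$,*
$$c^{-1}\,\mathbb E[1\wedge\mathfrak m(\Psi)]\le K(\Psi\cdot L)\le c\,\mathbb E[1\wedge\mathfrak m(\Psi)].\tag{2.2}$$
*If $E$ has the approximation property, they are also equivalent to:*

(iv) *There are step processes $\Psi_k$ with finite-rank values such that $\Psi_k^*x^*\to\Psi^*x^*$ in measure for all $x^*$, and $(\Psi_k\cdot L)$ is Cauchy in $\mathcal S(E)$.*

*In (iv) the limit is $\Psi\cdot L$.*

Gaussian covariances and Lévy measures on $L^q$, $1<q<\infty$, have explicit descriptions (see [NR]), so (iii) is explicit there. For example, on $\ell^q$ with $2\le q<\infty$ it says that $\lambda=\lambda[\Psi]$ is carried by $\ell^q$ and
$$\sum_n\Big(Q[\Psi]^{nn}+\int_{\|y\|\le1}y_n^2\,d\lambda\Big)^{q/2}+\int(\|y\|^q\wedge1)\,d\lambda+\int_0^T\|b_{\Psi_t}\|\,dt<\infty .$$

For a Hilbert space $E=H$, take $(x_n^*)$ orthonormal and put
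$$k_L(F)=\operatorname{tr}Q_F+\int(\|y\|^2\wedge1)\,d\lambda_F,\qquad e(X)=\sup_\Gamma\mathbb E\Big[1\wedge\Big\|\int_0^T\Gamma\,dX\Big\|^2\Big].$$
Here $\Gamma$ runs over step processes in the unit ball of $\mathcal L(H)$. In [BR], $\Psi$ is called integrable if it is an a.e. limit, in Hilbert–Schmidt norm, of Hilbert–Schmidt step processes whose integrals are Cauchy for $e$.

**Theorem C.** *Let $E=H$ be a separable Hilbert space.*

(a) *$\Psi$ is $L$-integrable if and only if, almost surely, $\lambda[\Psi]$ is carried by $H$ and $\int_0^T(k_L(\Psi_t)+\|b_{\Psi_t}\|)\,dt<\infty$.*

(b) *In that case, with universal constants,*
$$e(\Psi\cdot L)\simeq K(\Psi\cdot L)\simeq\mathbb E\Big[1\wedge\Big(\int_0^Tk_L(\Psi_t)\,dt+\Big(\int_0^T\|b_{\Psi_t}\|\,dt\Big)^2\Big)\Big].$$

(c) *If $G$ is a separable Hilbert space and $\Psi$ is Hilbert–Schmidt-valued, then integrability and the integral agree with those of* [BR].

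For Hilbert–Schmidt $F$, the measure $\lambda_F$ is carried by $H$. Moreover, [BR, Remark 3.10] and a change of truncation give
$$\|b_F\|-k_L(F)\le l_L(F)\le\|b_F\|+3k_L(F).$$
So Theorem C contains the criterion (1.1).

The extension is strict. On $G=H=\ell^2$ let $Lv=\sum_n n^{-1}v_n\ell_n$, with independent standard Cauchy processes $\ell_n$. For $F=\operatorname{diag}(f_n)$, the measure $\lambda_F$ lives on the coordinate axes, $b_F=0$, and $k_L(F)$ is a constant multiple of $\sum_n|f_n|/n$. Thus $L$ is not $H$-valued. Yet the projection onto the coordinates $1,4,9,\dots$ is integrable, and it is not even compact.

The last theorem shows that the hypotheses of Theorem B are optimal. Part (c) shows that the semimartingale topology cannot be replaced by the weaker one defined by scalar multipliers.

**Theorem D.**

(a) *Let $E$ be a separable Banach space. If* (i) *and* (ii) *are equivalent when $L$ is a real Brownian motion in its own filtration, then $E$ is UMD.*

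(b) *Let $E$ be UMD. If* (iv) *holds for $\Psi=I$ and every compound Poisson process $L$ in $G=E$, then $E$ has the approximation property.*

(c) *For a suitable filtration there are $\ell^2$-valued step processes $\Psi_k\to\Psi$ pointwise such that*
$$\sup_{\gamma\text{ predictable},\ |\gamma|\le1}\mathbb E\Big\|\int_0^T\gamma_t(\Psi_k-\Psi_l)_t\,dt\Big\|^2\to0\qquad(k,l\to\infty),$$
*although for every $\omega$ there is $x\in\ell^2$ with $\int_0^T|\langle\Psi_t(\omega),x\rangle|\,dt=\infty$.*

## 3. Proof of Theorem A

**Lemma 1.** *$K(X-Y)^{1/2}$ is a complete metric on $\mathcal S(E)$, and $\mathbb E[1\wedge\overline X^2]\le8K(X)$.*

*Proof.* The triangle inequality follows from Minkowski's inequality, and the estimate from Doob's. Suppose $\sum_nK(X_n)^{1/2}<\infty$. Write $X_n=M_n+A_n+R_n$ with
$$\sum_n\big(\|M_{n,T}\|_{L^2}+\|V_T(A_n)\|_{L^2}+\mathbb P(R_n\ne0)\big)<\infty.$$
The series $\sum M_n$ and $\sum A_n$ converge in these norms, and $R=\sum R_n$ is a.s. a finite sum.

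The times $\tau_j=\inf\{t:R_{n,t}\neq0\text{ for some }n>j\}$ form a localising sequence. The process $R^{\tau_j}$ differs from $\sum_{n\le j}R_n^{\tau_j}$ by at most one jump. So $R$ is locally a semimartingale, hence a semimartingale. The displayed bound shows that $K$ of the tails of $\sum X_n$ tends to $0$. ∎

**Lemma 2.** *Let $A$ be an adapted càdlàg $E$-valued process of integrable variation, and $B$ its coordinatewise compensator. Then $\mathbb EV_T(B)\le\mathbb EV_T(A)$ and $\|V_T(B)\|_{L^2}\le2\|V_T(A)\|_{L^2}$.*

*Proof.* Let $U$ be the variation of $B$ in $E_k$. Choose predictable norming functionals $\zeta$ for the density $dB/dU$. Then $U$ is the compensator of $\int\langle\zeta,dA\rangle$. Hence $\mathbb E\int f\,dU\le\mathbb E\int f\,dV(A)$ for predictable $f\ge0$.

Take $f=1$ for the first bound. For the second, localise so that $U$ is bounded, and use
$$\mathbb EU_T^2\le2\,\mathbb E\int U\,dU\le2\,\mathbb E[U_TV_T(A)].$$
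Then let $k\to\infty$. ∎

If $J$ is locally integrable, the canonical representation [JS, II.2.34] gives, coordinatewise,
$$Z=N+B+R,\qquad N=Z^c+h*(\mu-\nu),\qquad R_t=\sum_{s\le t}\Delta Z_s1_{\{\|\Delta Z_s\|>1\}}.\tag{3.1}$$
Here $\Delta B_t=\int h(y)\,\nu(\{t\},dy)$, so $\|\Delta B\|\le1$ and $\|\Delta N\|\le2$. Write $\Theta_t=\Theta(C_t,\nu_t)$.

**Lemma 3.** *Suppose that $J$ is locally integrable and each $N^n$ is an $L^2$-martingale. Then, with infinite values allowed,*
$$\mathbb E\|N_T\|^2\le c\,\mathbb E\Theta_T,\qquad\mathbb E\Theta_T\le c\big(\mathbb E\|N_T\|^2+\mathbb EV_T(B)^2\big).$$

*Proof.* By monotone convergence it suffices to prove this for the first $k$ coordinates in $E_k$, with constants independent of $k$. All $E_k$ are subspaces of the UMD space $\mathcal E=(\bigoplus_kE_k)_{\ell^2}$. We apply two known results to $\mathcal E$.

*Tangent martingales* [Y, Section 3]. An $\mathcal E$-valued local martingale $N$ has a decoupled tangent local martingale $N'$ on an enlarged space. Given $\omega$, it has independent increments, and its characteristics are those of $N$ frozen at $\omega$. Moreover $\mathbb E\sup_t\|N_t\|^2\simeq_{\mathcal E}\mathbb E\sup_t\|N'_t\|^2$.

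*The Maurey–Pisier inequality* [LT, Proposition 9.14]. Since $\mathcal E$ has finite cotype, there is $q<\infty$ with the following property. For random signs $\varepsilon_i$ and Bernoulli variables $\delta_i$ of mean $p$, all independent,
$$\Big\|\sum_i\varepsilon_i\delta_ix_i\Big\|_{L^2}\le c\,p^{1/q}\Big\|\sum_i\varepsilon_ix_i\Big\|_{L^2}.\tag{3.2}$$

By the first result and Doob's inequality, $\|N_T\|_{L^2}\simeq\|N_T'\|_{L^2}$. We now fix $\omega$ and compare $N_T'$ with the variable $\xi$ of (2.1). The argument is a Poissonisation, as in the accompanying laws theorem [AGMZ].

Enumerate the times $t_i$ at which $\nu(\{t_i\},\cdot)\ne0$. Let $\zeta_{i1},\zeta_{i2},\dots$ have the law obtained by restricting $\nu(\{t_i\},\cdot)$ to the unit ball and putting the remaining mass at $0$. Their mean is $a_i=\Delta B_{t_i}$. Let $\Pi_i$ be Poisson with mean $1$. Let $Y$ be given by (2.1) for $C_T$ and the part of $\nu_T$ that comes from all other times. Take all these variables independent.

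The jump characteristic of $N$ at $t_i$ is the law of $\zeta_{i1}-a_i$, away from $0$. Hence, by [JS, II.4.15], $N_T'$ has the law of $Y+U$ and $\xi$ has the law of $Y+W$, where
$$U=\sum_i(\zeta_{i1}-a_i),\qquad W=\sum_i\Big(\sum_{j\le\Pi_i}\zeta_{ij}-a_i\Big).$$
Both series converge in $L^2(E_k)$, so we may assume they are finite. Write
$$W=\sum_{j\ge1}W_j+\sum_i(\Pi_i-1)a_i,\qquad W_j=\sum_i1_{\{\Pi_i\ge j\}}(\zeta_{ij}-a_i).$$
The conditional expectation of $W$ given $(\zeta_{i1})_i$ is $(1-e^{-1})U$. Thus $\|U\|_{L^2}\le2\|W\|_{L^2}$.

In the other direction, symmetrisation, (3.2) and desymmetrisation give
$$\|W_j\|_{L^2}\le4c\,\mathbb P(\Pi_1\ge j)^{1/q}\|U\|_{L^2}.$$
These factors are summable in $j$, and $\sum_i\|a_i\|\le V_T(B)$. Hence $\|W\|_{L^2}\le c\|U\|_{L^2}+V_T(B)$.

By Jensen's inequality, the $L^2$-norm of a sum of two independent centred variables dominates that of each summand. Therefore
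$$\|Y+U\|_{L^2}\le3\|Y+W\|_{L^2},\qquad\|Y+W\|_{L^2}\le c\|Y+U\|_{L^2}+V_T(B).$$
Square these inequalities and integrate over $\omega$. ∎

*Proof of Theorem A.*

**Step 1: truncation.** The process $\mathfrak m=\mathfrak m(Z)$ is nondecreasing. For $\Theta$ this follows from Jensen's inequality, since increasing $t$ adds an independent centred summand to $\xi$.

It is also predictable. The process $J$ is predictable, and on $\{J<\infty\}$ the variation $V(B)$ is a countable supremum of predictable sums. The characteristic function (2.1) for $(C_t,\nu_t)$ is predictable for each $u$. So the law of $(\xi_1,\dots,\xi_k)$ is a predictable kernel, and $\Theta=\sup_k\mathbb E\|\xi\|_{(k)}^2$ is predictable.

For $r>0$ let $D=\{\mathfrak m\le r\}$ and $Z^{(r)}=1_D\cdot Z$. The characteristics of $Z^{(r)}$ are those of $Z$ restricted to $D$. Each section of $D$ is an interval $[0,\tau]$ or $[0,\tau)$. In the first case $\mathfrak m_T(Z^{(r)})=\mathfrak m_\tau$. In the second case $\mathfrak m_T(Z^{(r)})=\sup_{t<\tau}\mathfrak m_t$: for each $k$ the three terms converge as $t\uparrow\tau$, and the suprema over $k$ and $t$ commute. Together with the locality of the stochastic integral, this gives
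$$\mathfrak m_T(Z^{(r)})\le r\wedge\mathfrak m_T,\qquad Z^{(r)}=Z\ \text{ on }\{\mathfrak m_T\le r\}.\tag{3.3}$$

**Step 2: sufficiency and the upper bound.** Assume that a.s. $\nu_T$ is carried by $E$ and $\mathfrak m_T<\infty$. The first assumption implies that all jumps of $Z$ lie in $E$. Decompose $Z^{(r)}=N+B+R$ by (3.1). In this step $J$ and $\Theta$ refer to $Z^{(r)}$.

The expected number of jumps of $R$ is $\mathbb EJ_T\le r$, so $R\in\mathcal S(E)$. The process $B$ has finite variation in $\|\cdot\|$ and càdlàg coordinates, so it is càdlàg in $E$.

Each $N^n$ is an $L^2$-martingale, because $\langle N^n\rangle_T\le\Theta_T\le r$. Lemma 3 gives $N_T\in L^2(\Omega;E)$. The càdlàg version of $\mathbb E[N_T\mid\mathcal F_t]$ has coordinates $N^n$. Hence $Z^{(r)}\in\mathcal S(E)$, and
$$K(Z^{(r)})\le\mathbb E\|N_T\|^2+\mathbb EV_T(B)^2+\mathbb EJ_T\le c\,\mathbb E[r\wedge\mathfrak m_T].$$
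By (3.3), $Z^{(r)}$ is Cauchy as $r\to\infty$. By Lemma 1 it converges in $\mathcal S(E)$, and the limit has coordinates $Z^n$. Taking $r=1$ gives
$$K(Z)\le K(Z^{(1)})+\mathbb P(\mathfrak m_T>1)\le c\,\mathbb E[1\wedge\mathfrak m_T].$$

**Step 3: necessity.** Let $Z=M+A\in\mathcal S(E)$. Its jumps lie in $E$, so $\nu_T$ is carried by $E$. The number of jumps of norm greater than $1$ is locally bounded. So $J$ is locally integrable and (3.1) applies.

Put $A'=A-R$, so that $N+B=M+A'$. The running maximum of $M$ is locally integrable, and $\|\Delta A'\|\le1+\|\Delta M\|$. Thus $A'$ has locally integrable variation. Its coordinatewise compensator is $B$, so $V_T(B)<\infty$ a.s. by Lemma 2.

It follows that $N=Z-R-B$ is càdlàg in $E$. Both $N$ and $V(B)$ have bounded jumps, so they are locally bounded. In particular $N$ is an $E$-valued local martingale. Lemma 3, applied after stopping, gives $\Theta_T<\infty$ a.s.

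**Step 4: the lower bound.** Take $M,A$ as in the definition of $K(Z)$, and put
$$\kappa=\mathbb E\|M_T\|^2+\mathbb EV_T(A)^2+\mathbb P(Z\ne M+A),$$
$$\tau=\inf\{t:\ Z_t\ne M_t+A_t\ \text{ or }\ \|M_t\|>\tfrac14\ \text{ or }\ V_t(A)>\tfrac12\}.$$
The inequalities of Doob and Chebyshev give $\mathbb P(\tau\le T)\le16\kappa$. Before $\tau$ the jumps of $Z$ have norm at most $1$. Hence $\mathbb EJ_\tau\le\mathbb P(\tau\le T)\le16\kappa$.

Next, $(N+B)^\tau=M^\tau+A'$, where
$$A'=A^{\tau-}+\big(h(\Delta Z_\tau)-\Delta M_\tau\big)1_{[\tau,T]}.$$
Since $V_T(A')\le V_T(A)+2\overline M+1_{\{\tau\le T\}}$, we have $\|V_T(A')\|_{L^2}\le9\sqrt\kappa$. The compensator of $A'$ is $B^\tau$, so Lemma 2 gives $\|V_\tau(B)\|_{L^2}\le18\sqrt\kappa$.

Consequently $N^\tau=M^\tau+A'-B^\tau$ is an $L^2$-martingale with $\|N_\tau\|_{L^2}\le28\sqrt\kappa$. Lemma 3 gives $\mathbb E\Theta_\tau\le c\kappa$. Therefore
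$$\mathbb E[1\wedge\mathfrak m_T]\le\mathbb P(\tau\le T)+\mathbb E\,\mathfrak m_\tau\le c\kappa.$$
Take the infimum over $M$ and $A$. ∎

**Lemma 4.** *Let $X\in\mathcal S(E)$. If bounded operators $P_k$ from $E$ to $E$, or from $E$ to $\mathbb R$, tend to $0$ strongly, then $K(P_kX)\to0$.*

*Proof.* Use (3.1). Let $\tau$ be the first time that $\|N\|+V(B+R)$ exceeds $r$, and put $M=N^\tau$ and $A=(B+R)^{\tau-}$. Then $M$ and $V(A)$ are bounded, and $\mathbb P(X\neq M+A)\to0$ as $r\to\infty$.

Since $E$ is reflexive, $dA=a\,dV(A)$ pathwise for some $E$-valued density $a$. By dominated convergence, $P_kM_T$ and $V_T(P_kA)=\int\|P_ka\|\,dV(A)$ tend to $0$ in $L^2$. ∎

## 4. Proof of Theorem B

### 4.1 Scalar integrals

Let $S$ be the symbol of $L$, so that $\mathbb Ee^{iL_tv}=e^{tS(v)}$. It is continuous on $G^*$. As for every Lévy exponent, $|S|^{1/2}$ is subadditive. Hence
$$p(v)=\sup_{|u|\le1}|S(uv)|^{1/2}$$
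is symmetric, subadditive and continuous at $0$. It is therefore continuous, and bounded on bounded sets.

If $(b_v,q_v,\lambda_v)$ is the triplet of $Lv$, then
$$p(v)^2\simeq|b_v|+q_v+\int(x^2\wedge1)\,\lambda_v(dx).\tag{4.1}$$
The upper bound follows from the Lévy–Khintchine formula. The lower bound follows from
$$-\int_0^1\operatorname{Re}S(uv)\,du=\frac{q_v}6+\int\Big(1-\frac{\sin x}x\Big)d\lambda_v,\qquad|\operatorname{Im}S(v)-b_v|\le\int(x^2\wedge1)\,d\lambda_v.$$
Put $[\psi]=(\int_0^Tp(\psi_t)^2dt)^{1/2}$. This is subadditive in $\psi$.

**Lemma 5.** *Let $\psi$ be a predictable $G^*$-valued process.*

(a) *$\psi$ is integrable if and only if $[\psi]<\infty$ a.s. The integral is well defined and linear.*

(b) *If $X=\psi\cdot L$, then $e^{iX_t}-\int_0^te^{iX_s}S(\psi_s)\,ds$ is a local martingale.*

(c) *Suppose that $\psi_k$ are integrable, $\psi_k\to\psi$ in measure, and $\psi_k\cdot L\to X$ in $\mathcal S(\mathbb R)$. Then $\psi$ is integrable and $X=\psi\cdot L$.*

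*Proof.* By [JS, II.2.42], property (b) for all multiples $u\psi$ says that the characteristics of $\psi\cdot L$ are the time integrals of $(b_{\psi_t},q_{\psi_t},\lambda_{\psi_t})$. For integrands with this property, (4.1) and Theorem A with $E=\mathbb R$ give
$$K(\psi_k\cdot L)\to0\iff[\psi_k]\to0\text{ in probability}.\tag{4.2}$$
For step processes, (b) holds with a true martingale, by independence of increments. So (4.2) holds for them.

Suppose $[\psi]<\infty$ a.s. By dominated convergence, $[\psi-\psi1_{\{\|\psi\|\le k\}}]\to0$ a.s. A bounded predictable process is an a.e. limit of uniformly bounded step processes, and these converge for $[\,\cdot\,]$ by bounded convergence. So there are step processes $\psi_k\to\psi$ in measure with $[\psi_k-\psi]\to0$ in probability. By (4.2) and Lemma 1, their integrals converge to a limit $I(\psi)$. This limit does not depend on the choice of such a sequence, and it is linear in $\psi$.

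For bounded $\psi$, property (b) passes to $I(\psi)$ by bounded convergence. For general $\psi$, stop when $\int_0^tp(\psi_s)^2ds$ reaches $r$. The stopped martingales belonging to $\psi1_{\{\|\psi\|\le k\}}$ are bounded by $1+r$ and converge in probability. So (b), and hence (4.2), holds for $I$.

Finally, suppose that $[\psi_k]<\infty$ a.s., $\psi_k\to\psi$ in measure, and $I(\psi_k)$ is Cauchy. By (4.2), $\mathbb E(1\wedge[\psi_k-\psi_l])\to0$. Fatou's lemma along an a.e. convergent subsequence in $l$ gives $\mathbb E(1\wedge[\psi_k-\psi])\to0$. Thus $[\psi]<\infty$ a.s. and $I(\psi_k)\to I(\psi)$. For step processes $\psi_k$, this completes (a) and shows that $\psi\cdot L=I(\psi)$. For general $\psi_k$ it is (c). ∎

### 4.2 Operator-valued integrands

Put $\psi^n=\Psi^*x_n^*$.

**Reduction to coordinates.** Condition (i) holds if and only if all $\psi^n$ are integrable and $Z=(\psi^n\cdot L)_n\in\mathcal S(E)$. Indeed, the identity $\langle Z,x^*\rangle=(\Psi^*x^*)\cdot L$ then holds on the span of the $x_n^*$ by linearity. It extends to all of $E^*$ by Lemmas 4 and 5(c).

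**The characteristics of $Z$.** The process $(Lv_1,\dots,Lv_k)$ has exponent $u\mapsto S(\sum u_nv_n)$, so its triplet is a Borel function of $(v_1,\dots,v_k)$. A measure on $\widehat E\setminus\{0\}$ that is finite on every set $\{|y_n|>\varepsilon\}$ is determined by its finite-dimensional projections away from $0$. By a monotone class argument, $Q_{\Psi}$, $\lambda_{\Psi}$ and $b_{\Psi}$ are therefore predictable.

Suppose all $\psi^n$ are integrable. Apply Lemma 5(b) to $\sum_nu_n\psi^n$ and use [JS, II.2.42]. This identifies the characteristics of every $(Z^1,\dots,Z^k)$, and hence those of $Z$:
$$C_t=\int_0^tQ_{\Psi_s}\,ds,\qquad\nu(ds,dy)=\lambda_{\Psi_s}(dy)\,ds,\qquad B_t=\int_0^tb_{\Psi_s}\,ds.$$
The last identity holds coordinatewise where $J_t<\infty$. Letting $k\to\infty$ in $E_k$ gives $V_T(B)=\int_0^T\|b_{\Psi_s}\|\,ds$. Thus $\mathfrak m_T(Z)=\mathfrak m(\Psi)$.

By (4.1) and the definition of $b_F$, we always have
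$$[\psi^n]^2\lesssim\int_0^T\|b_{\Psi_t}\|\,dt+Q[\Psi]^{nn}+\int_{\|y\|\le1}y_n^2\,d\lambda[\Psi]+\lambda[\Psi](\|y\|>1).$$
So $\mathfrak m(\Psi)<\infty$ a.s. already implies that all $\psi^n$ are integrable. Theorem A now gives (2.2), and shows that (i) is equivalent to
$$\lambda[\Psi]\text{ is carried by }E\quad\text{and}\quad\mathfrak m(\Psi)<\infty,\qquad\text{almost surely}.\tag{4.3}$$
Applying this equivalence to each deterministic function $\Psi(\omega,\cdot)$ shows that (ii) is equivalent to (4.3) as well.

**Equivalence of (4.3) and (iii).** Fix $\omega$ and write $Q=Q[\Psi]$ and $\lambda=\lambda[\Psi]$. Split the variable in (2.1) as $\xi=g+\pi$, with independent Gaussian and compensated Poisson parts.

Assume (iii). A Lévy measure is finite outside the unit ball, and its restriction to the ball is again a Lévy measure [Li, Section 5.4]. So $g$ and $\pi$ are $E$-valued. Gaussian laws, and infinitely divisible laws whose Lévy measure has bounded support, have all moments (Fernique; de Acosta [dA]). Hence $\Theta(Q,\lambda)<\infty$, and (4.3) holds.

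Conversely, (4.3) and Jensen's inequality give $g,\pi\in L^2(E)$. So $Q$ is a Gaussian covariance. The bound
$$\int_{\|y\|\le1}\langle y,x^*\rangle^2\,d\lambda\le\|x^*\|^2\,\mathbb E\|\pi\|^2$$
holds on the span of the $x_n^*$, and by Fatou's lemma on $E^*$. The Lévy–Khintchine formula for $\pi$ therefore extends by continuity to $E^*$. Thus the restriction of $\lambda$ to the ball is a Lévy measure. The rest of $\lambda$ is a finite measure on $E$, so (iii) holds.

**Approximation.** By Lemmas 1 and 5(c), (iv) implies (i), and the limit is $\Psi\cdot L$.

Suppose that (i) holds and that $E$ has the approximation property. By Grothendieck's theorem, the reflexive space $E$ has the metric approximation property. So there are finite-rank contractions $P_k\to I$ strongly. By reflexivity, $P_k^*\to I$ in the weak operator topology. After passing to convex combinations (Mazur's theorem), we may assume that $P_k^*\to I$ strongly too.

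Write $P_k=\sum_jy_{kj}^*\otimes x_{kj}$ and $X=\Psi\cdot L$. Then
$$P_k\Psi=\sum_j(\Psi^*y^*_{kj})\otimes x_{kj},\qquad P_kX=\sum_j\big((\Psi^*y^*_{kj})\cdot L\big)x_{kj}.$$
Approximate the finitely many $\Psi^*y_{kj}^*$ by step processes. This gives finite-rank step processes $\Psi_k$ such that $K(\Psi_k\cdot L-P_kX)\to0$ and the nuclear norm of $\Psi_k-P_k\Psi$ tends to $0$ in measure. By Lemma 4, $P_kX\to X$. Also $\Psi^*P_k^*x^*\to\Psi^*x^*$ pointwise. This proves (iv). ∎

## 5. Proof of Theorem C

In a Hilbert space, $\Theta(C,\eta)=\operatorname{tr}C+\int_{\|y\|\le1}\|y\|^2d\eta$. So (4.3) and (2.2) give (a) and the second equivalence in (b). The constants are universal because $H$ embeds isometrically in $\ell^2$.

For a contraction-valued step process $\Gamma$, we have $\|(\Gamma\cdot M)_T\|_{L^2}\le\|M_T\|_{L^2}$ and $\|(\Gamma\cdot A)_T\|\le V_T(A)$. Hence $e(X)\le2K(X)$. To finish (b), we show that $X=\Psi\cdot L$ satisfies
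$$\mathbb E[1\wedge\mathfrak m_T(X)]\le433\,e(X).\tag{5.1}$$

Stopping does not increase $e$, as one sees by approximating the stopping time from above by simple ones. The process $\mathfrak m_t(X)$ is continuous. After stopping when it reaches $1$, we may assume $\mathfrak m_T\le1$. Write $\epsilon=e(X)$ and $X=N+B+R$ as in (3.1). Here $B$ is continuous and $\langle N\rangle=\Theta$.

Call a multiplier *admissible* if it is $\gamma I$ or $\langle\zeta,\cdot\rangle x_0$. Here $x_0$ is a fixed unit vector, and $\gamma,\zeta$ are predictable, respectively real and $H$-valued, and bounded by $1$. An admissible multiplier is an a.e. limit of contraction-valued step processes, and the characteristics of $X$ are absolutely continuous in time. By dominated convergence, the bound defining $\epsilon$ holds for all admissible multipliers.

Let $\tau$ be the first jump time of $R$. Stopping $X$ when its norm exceeds $1/2$ gives
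$$\mathbb P(\tau\le T)\le\mathbb P(\overline X>\tfrac12)\le4\epsilon.$$
Since $J_T\le1$ and $\mathbb EJ_\tau=\mathbb P(\tau\le T)$, we get $\mathbb EJ_T\le8\epsilon$.

Let $\Gamma$ be admissible and $U=\Gamma\cdot(N+B)$. On $\{\tau=\infty\}$ we have $U=\Gamma\cdot X$, so $\mathbb E[1\wedge\|U_T\|^2]\le5\epsilon$. Let $\rho=\inf\{t:\|U_t\|>1\}$. The same bound for $\Gamma1_{[0,\rho]}$ gives $\mathbb P(\rho\le T)\le5\epsilon$.

The jumps of $U$ have norm at most $1$, so $\|U_\rho\|\le2$. Since $\langle N\rangle_T\le1$ and $V_T(B)\le1$, we also have $\mathbb E[\|U_T-U_\rho\|^2\mid\mathcal F_\rho]\le4$. Consequently
$$\mathbb E\|U_T\|^2\le5\epsilon+16\,\mathbb P(\rho\le T)\le85\epsilon.\tag{5.2}$$

Average (5.2) over deterministic signs on the intervals of a partition. This gives
$$\mathbb E\sum_i\|(N+B)_{t_i}-(N+B)_{t_{i-1}}\|^2\le85\epsilon.$$
The contribution of $B$ vanishes as the mesh tends to $0$, because $B$ is continuous with $V_T(B)\le1$. Hence $\mathbb E\Theta_T=\mathbb E\|N_T\|^2\le85\epsilon$.

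Finally take $\zeta=b_\Psi/\|b_\Psi\|$, and $\zeta=0$ where this is undefined. Then
$$V_T(B)=\int_0^T\langle\zeta,d(N+B)\rangle-\int_0^T\langle\zeta,dN\rangle,$$
so $\mathbb EV_T(B)^2\le340\epsilon$. Adding the three bounds proves (5.1).

For (c), a Hilbert–Schmidt operator maps $L$ to an $H$-valued Lévy process [BR, Lemma 3.2]. So the two integrals agree on Hilbert–Schmidt step processes.

If $\Psi$ is integrable in the sense of [BR], the approximating integrals are Cauchy in $\mathcal S(H)$ by (b). Lemmas 1 and 5(c) show that $\Psi$ is $L$-integrable with the same integral.

Conversely, use orthogonal projections $P_k\uparrow I$ in the proof of (iv). The resulting step processes converge to $\Psi$ in measure for the Hilbert–Schmidt norm, hence a.e. along a subsequence. Their integrals are Cauchy for $e$, since $e\le2K$. ∎

## 6. Proof of Theorem D

**(a)** We use Burkholder's gluing and good-$\lambda$ methods; compare the tail characterisations of UMD in [BY].

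Let $W$ be the Brownian motion and $W'$ an independent copy. For a bounded predictable $\phi$ with values in a finite-dimensional subspace of $E$, put $X=\phi\cdot W$ and
$$g_t(\phi)=\Big(\mathbb E'\Big\|\int_0^t\phi_s\,dW'_s\Big\|^2\Big)^{1/2}.$$
The process $g$ is adapted, continuous and nondecreasing. It is subadditive in $\phi$, and it does not increase when $\phi$ is restricted to an interval. With suprema over such $\phi$, define
$$\alpha(\delta)=\sup\{\mathbb P(\overline X>1):g_T\le\delta\text{ a.s.}\},\qquad\beta(\delta)=\sup\{\mathbb P(g_T>1):\overline X\le\delta\text{ a.s.}\}.$$

We claim that both tend to $0$ as $\delta\to0$. If one does not, choose $\phi_n$ for $\delta=2^{-n}$ with the corresponding probabilities bounded below. Fix $t_n\uparrow T$ strictly. By Brownian scaling, move $\phi_n$ to $(t_{n-1},t_n]$, as a functional of the increments of $W$ on that interval. Put $\phi=\sum_n\phi_n$. The blocks are independent, so a.s. the corresponding events occur infinitely often.

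*Suppose $\alpha\not\to0$.* Then $\sum_ng_T(\phi_n)<\infty$. For almost every fixed $\omega$, the martingales $\phi_n(\omega)\cdot W$ are therefore summable in $L^2$. By Lemma 5(c), (ii) holds. But an integral of $\phi$ would oscillate by more than $1$ on infinitely many intervals $[t_{n-1},t_n]$, so it would have no left limit at $T$. Thus (i) fails.

*Suppose $\beta\not\to0$.* Then the martingales $\phi_n\cdot W$ are summable in $L^2$, so (i) holds. If the path $\phi(\omega)$ has an integral $Y$, the Gaussian variables $Y_{t_n}-Y_{t_{n-1}}$ tend to $0$ a.s., hence in $L^2$. This means $g_T(\phi_n)(\omega)\to0$, which is false for almost every $\omega$. Thus (ii) fails. The claim follows.

Now fix $\phi$ as at the start and $a>0$. Let
$$\sigma=\inf\{t:\|X_t\|>a\},\qquad\tau=\inf\{t:g_t>\delta a\},\qquad\phi'=a^{-1}\phi1_{(\sigma,\tau]}.$$
Then $g_T(\phi')\le\delta$. On $\{\overline X>2a,\ g_T\le\delta a\}$, the supremum of $\|\phi'\cdot W\|$ exceeds $1$. Conditioning on $\mathcal F_\sigma$ and using the strong Markov property gives
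$$\mathbb P(\overline X>2a,\ g_T\le\delta a)\le\alpha(\delta)\,\mathbb P(\overline X>a).$$
Exchanging the roles of $\|X\|$ and $g$ gives
$$\mathbb P(g_T>2a,\ \overline X\le\delta a)\le\beta(2\delta)\,\mathbb P(g_T>a).$$
Choose $\delta$ with $\alpha(\delta),\beta(2\delta)\le1/8$, and integrate against $a\,da$. With Doob's inequality, we obtain
$$\mathbb E\Big\|\int_0^T\phi\,dW\Big\|^2\simeq\mathbb E\,\mathbb E'\Big\|\int_0^T\phi\,dW'\Big\|^2$$
uniformly in $\phi$. By Garling's theorem [G], this two-sided inequality implies that $E$ is UMD.

**(b)** Let $\varrho$ be a Borel probability on $E$, and let $L$ be compound Poisson with rate $1$ and jump law $\varrho$. Take $\Psi_k$ as in (iv), and apply (2.2) to $\varepsilon^{-1}(\Psi_k-I)$. This gives
$$\int_0^T\varrho\{x:\|\Psi_k(t)x-x\|>\varepsilon\}\,dt\to0\quad\text{in probability}.$$
So for each $\varepsilon>0$ some finite-rank $F$ satisfies $\varrho\{\|Fx-x\|>\varepsilon\}<\varepsilon$. Hence, for every $\varrho$, a sequence of finite-rank operators converges to the identity $\varrho$-a.e.

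This is the stochastic approximation property. For spaces of nontrivial type it is equivalent to the approximation property, by a theorem of Fonf, Johnson, Pisier and Preiss [FJPP].

**(c)** We first build one block on the time interval $(0,n]$. Let $w_0$ be a uniform random word in $\{0,1\}^n$, whose $j$th digit is revealed at time $j-1$. Let $D_j$ be the set of words that share their first $j$ digits with $w_0$. Choose distinct left-continuous Rademacher functions $r_w$ on $(0,1]$, one for each word $w$. With $(e_w)$ the standard basis of $\ell^2(\{0,1\}^n)$, put
$$\psi_t=\sum_{w\in D_j}r_w(t-j+1)\,e_w,\qquad j-1<t\le j.$$
This is a step process, and $\int_0^n|\langle\psi_t,e_{w_0}\rangle|\,dt=n$.

For predictable $|\gamma|\le1$, let $y_j=\int_{j-1}^j\gamma_t\psi_t\,dt$. This vector is supported in $D_j$, has norm at most $1$ by Bessel's inequality, and does not depend on the digits after the $j$th. For $l\ge j$ we therefore have $\mathbb E\|1_{D_l}y_j\|^2\le2^{j-l}$, and so $\mathbb E\langle y_j,y_l\rangle\le2^{(j-l)/2}$. Summing over $j,l$ gives
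$$\mathbb E\Big\|\int_0^n\gamma_t\psi_t\,dt\Big\|^2\le6n.$$

Take independent blocks with $n=16^k$, $k\ge1$, and multiply the $k$th by $8^{-k}$. Place them in orthogonal subspaces of $\ell^2$ and on consecutive subintervals of $(0,T)$, rescaling so that time integrals are preserved. Let $\Psi_k$ be the partial sums and $\Psi$ the full sum.

Uniformly in $\gamma$, the $k$th block contributes at most $\sqrt6\cdot2^{-k}$ in $L^2$. This gives the Cauchy property. If $w_k$ is the random word of the $k$th block, then $x=\sum_k2^{-k}e_{w_k(\omega)}$ lies in $\ell^2$, and
$$\int_0^T|\langle\Psi_t(\omega),x\rangle|\,dt=\sum_k2^{-k}8^{-k}16^k=\infty.\qquad∎$$
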